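\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newcommand{\R}{\mathbb{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\bv}{\mathbf{v}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\Par}{Par}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\numberwithin{equation}{section}

\title[Resonances without genericity]{Weyl laws for the resonances of all negatively curved manifolds with cusps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
On a negatively curved manifold with exact hyperbolic cusps, the leading term of the scattering determinant at high frequency is a Dirichlet series over scattered geodesics. We prove that this series never vanishes identically, as conjectured by Bonthonneau.

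As a consequence, Selberg's asymptotics for the resonances, which were known for generic metrics or for a single cusp, hold for every negatively curved metric, in every dimension and with any number of cusps.
\end{abstract}

\maketitle

\section{Introduction}

Selberg \cite{Sel} counted the resonances of a hyperbolic surface of finite area by using that its scattering determinant is a Dirichlet series, up to Gamma factors. Bonthonneau \cite{Bfree,BWeyl} carried this over to variable negative curvature, where a Dirichlet series only gives the leading term. His results require this series to be non-zero, and he conjectured that it always is. This paper proves the conjecture.

Throughout, $(M,g)$ is a smooth, complete, connected manifold of dimension $d+1$ with negative sectional curvature. It is the union of a compact part and of $\kappa\geq1$ cusps
\[
Z_j\simeq[a_j,+\infty)_y\times(\R^d/\Lambda_j)_\theta,\qquad g=\frac{dy^2+d\theta^2}{y^2},
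\]
with lattices $\Lambda_j$ of covolume $1$. We take $-\Delta\geq0$ and write $P(s)=\Delta+s(d-s)$.

\subsection{The scattering determinant and its parametrix}

We refer to \cite{Mu83,Mu92} for the spectral theory. Each cusp $Z_j$ carries an Eisenstein function, which is annihilated by $P(s)$ and has zeroth Fourier mode $\delta_{jk}y^s+\phi_{jk}(s)y^{d-s}$ in $Z_k$. The scattering determinant $\varphi=\det\phi$ satisfies $\varphi(s)\varphi(d-s)=1$ and $\varphi(d/2+i\lambda)=e^{2i\pi\Psi(\lambda)}$ with $\Psi$ real. Up to finitely many points, the resonant set $\Res(M,g)$ consists of the poles of $\varphi$ and of the $s$ with $\Re s=d/2$ for which $s(d-s)$ is an $L^2$ eigenvalue. We count with multiplicity.

Let $N_{pp}(\lambda)$ be the number of eigenvalues up to $d^2/4+\lambda^2$, and let $\widetilde N=N_{pp}-\Psi$. By \cite[Theorem 2]{BWeyl},
\begin{equation}\label{phase}
\widetilde N(\lambda)=\frac{\vol B^*M}{(2\pi)^{d+1}}\lambda^{d+1}-\frac\kappa\pi\lambda\log\lambda+\frac{\kappa(1-\log2)}\pi\lambda+\OO\Big(\frac{\lambda^d}{\log\lambda}\Big).
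\end{equation}

A \emph{scattered geodesic} $\gamma$ from $Z_j$ to $Z_k$ comes down $Z_j$ vertically and escapes vertically in $Z_k$. Its sojourn time $\mathcal T(\gamma)$ is the time between its first exit from $Z_j$ and its last entry into $Z_k$, minus $\log(a_ja_k)$. Let $U$ be the second fundamental form of the unstable horospheres along $\gamma$, and put
\[
a(\gamma)=\exp\Big(\frac12\int_\gamma(d-\Tr U)\Big),\qquad \mathcal L_{jk}(s)=\sum_{\gamma:Z_j\to Z_k}a(\gamma)e^{-s\mathcal T(\gamma)}.
\]
These series converge absolutely for large $\Re s$. The parametrix of \cite[\S3]{Bfree} states that $\phi_{jk}(s)=(\pi/s)^{d/2}(\mathcal L_{jk}(s)+\OO(1/s))$ on vertical lines far enough to the right. Hence
\begin{equation}\label{param}
\varphi(s)=s^{-\kappa d/2}\big(L_0(s)+\OO(1/s)\big),\qquad L_0=\pi^{\kappa d/2}\det\mathcal L .
\end{equation}

\subsection{Results}

When $\kappa>1$, the terms of $L_0$ carry the signs of permutations and may cancel. Our main result is that they cannot all do so.

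\begin{theorem}\label{main}
For every negatively curved manifold with cusps, $L_0$ is not identically zero.
\end{theorem}

In the notation of \cite{BWeyl}, the set $\mathfrak G(M)$ contains all negatively curved metrics, which is the conjecture made there. It was known for one cusp, for constant curvature, and for a $C^2$-open, $C^\infty$-dense set of metrics \cite{Bfree,BWeyl}. Theorem \ref{main} also proves the weaker Conjectures 1 and 1$'$ of \cite{Bfree}.

We may now always write $a_*e^{-s\ell_*}$, with $a_*\neq0$, for the first term of $L_0$.

\begin{theorem}\label{count}
Let $(M,g)$ be any negatively curved manifold with cusps, and let $\eta$ be large enough. For some $C>0$, only finitely many resonances satisfy $-C\log|\Im s|<\Re s<d-\eta$, and
\begin{equation}\label{far}
\#\{s\in\Res(M,g)\ |\ \Re s<d-\eta,\ |s|\leq\lambda\}=\OO(\lambda).
\end{equation}
The set $\mathcal R_\lambda$ of resonances with $d-\eta\leq\Re s\leq d/2$ and $0<\Im s\leq\lambda$ satisfies
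\begin{equation}\label{RvM}
\sum_{s\in\mathcal R_\lambda}\Big(\frac d2-\Re s\Big)=\frac{\kappa d}{4\pi}\lambda\log\lambda-\frac\lambda{2\pi}\Big(\frac{\kappa d}2+\log|a_*|-\frac d2\ell_*\Big)+\OO(\log\lambda),
\end{equation}
\begin{equation}\label{Weyl}
\#\mathcal R_\lambda=\frac{\vol B^*M}{(2\pi)^{d+1}}\lambda^{d+1}-\frac\kappa\pi\lambda\log\lambda+\Big(\kappa(1-\log2)-\frac{\ell_*}2\Big)\frac\lambda\pi+\OO\Big(\frac{\lambda^d}{\log\lambda}\Big).
\end{equation}
\end{theorem}

This is due to Selberg for hyperbolic surfaces, and is \cite[Theorem 3]{BWeyl} under the genericity assumption. The weight in \eqref{RvM} is half the one printed there, and $\ell_*$ has the opposite sign in \eqref{Weyl}, so we reprove these two formulas.

In particular, every negatively curved surface with cusps satisfies
\[
\#\{s\in\Res(M,g)\ |\ |s-1/2|\leq\lambda\}=\frac{\vol M}{2\pi}\lambda^2-\frac{2\kappa}\pi\lambda\log\lambda+\OO(\lambda).
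\]
Without genericity, the best remainder was $\OO(\lambda^{3/2})$ \cite{Bnote}, after work of M\"uller \cite{Mu92} and Parnovski \cite{Par}. That bound needs no curvature assumption, and we do not improve it in that generality. Nor do we improve the remainder in \eqref{phase}, which is that of B\'erard's theorem for compact manifolds.

In constant curvature, Theorem \ref{main} follows from the functional equation of $\varphi$. In general $L_0$ only approximates $\varphi$, and that argument fails. We show instead that $\mathcal L$ is, up to a scalar factor, \emph{exactly} the scattering matrix of a perturbed operator $P(s)-Q(s)$. Here $Q$ decays in the cusps and has norm $\OO(|s|^{1/10})$. If $\det\mathcal L$ vanished, this operator would have an $L^2$ kernel to the left of the axis, which is impossible because $\Im(s(d-s))$ has size $|s|$ there.

The principle that the classical evolution, weighted by half the unstable Jacobian, is close to a unitary quantum evolution comes from Faure and Tsujii \cite{FT}, who treat compact manifolds. They make the weight smooth by treating the unstable direction as an independent variable, and our jets are a higher order version of that device. Lemma \ref{back} is a variant of the mollification argument of Gou\"ezel and Liverani \cite{GL}. Related meromorphic continuations were obtained in \cite{DR,BW}. We use no result from these four papers.

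Section \ref{s2} describes the jets of the WKB waves. Section \ref{s3} reduces any function of these jets to finitely many monomials. Theorem \ref{main} is proved in Section \ref{s4}, and Theorem \ref{count} in Section \ref{s5}.

\section{Waves coming from the cusps}\label{s2}

\subsection{The WKB ansatz}

Let $\Gamma=\pi_1(M)$ act on the universal cover $\tM$. The curvature lies in $[-k_+^2,-k_-^2]$, with $0<k_-\leq1\leq k_+$, and has bounded derivatives. We fix a constant $B\geq1$, depending only on $(M,g)$, large enough for the finitely many requirements below. The first is that balls and spheres of radius $t$ in $\tM$ have volume $\OO(e^{Bt})$.

The cusp $Z_j$ lifts to disjoint horoballs $H_p$, $p\in\Par_j$. Let $G_p$ be the Busemann function equal to $-\log y$ on $H_p$. Put $\xi_p=\nabla G_p$, $U_p=\nabla^2G_p$ and $X=\nabla_{\xi_p}$. The integral curves of $\xi_p$ are geodesics, called \emph{rays}, and $k_-\leq U_p\leq k_+$ on $\xi_p^\perp$. Define $J_p$ and $e_p$ by
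\[
X\log J_p=\tfrac12(d-\Tr U_p),\qquad J_p=1\text{ on }H_p,\qquad e_p(s)=J_pe^{-sG_p}.
\]
For a tensor field $b$, with the connection Laplacian, one computes
\begin{equation}\label{wkb}
P(s)(be_p)=\big(-2sXb+J_p^{-1}\Delta(J_pb)\big)e_p .
\end{equation}
In particular $P(s)e_p=q_pe_p$, where $q_p=\Delta J_p/J_p$. We often drop the index $p$.

\subsection{Jets of horospheres}

Fix $\mu=k_-/18$. Fix also a smooth function $Y\geq1$ on $M$, proportional to $y$ far in each cusp, with $|\nabla\log Y|\leq1$. Let $\Pi$ be the projection on $\xi^\perp$ and $\nabla^\perp$ the Levi-Civita connection of the horospheres. The \emph{jets} of the wave are the tensors
\[
w_0=Y^\mu(U-\Pi),\qquad w_{2k-1}=Y^\mu(\nabla^\perp)^kU,\qquad w_{2k}=Y^\mu(\nabla^\perp)^k\log J\qquad(k\geq1).
\]
We consider polynomials in $w$ whose coefficients are $\Gamma$-invariant functions of $(x,\xi)\in S\tM$, independent of $p$ and bounded with all derivatives. Such a polynomial has \emph{weight at most $\nu$} if its monomials $w_{\nu_1}\otimes\dots\otimes w_{\nu_j}$ all satisfy $\sum\nu_i\leq\nu$.

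\begin{lemma}\label{ode}
We have $Xw_\nu=F_\nu(x,\xi,w)$, where $F_\nu$ has weight at most $\nu$ and vanishes for $w=0$ in the cusps. The map $A_\nu=-\partial F_\nu/\partial w_\nu$ is symmetric, depends only on $(x,\xi,w_0)$, and satisfies $A_\nu\geq2\mu(\nu+1)$ when $U\geq k_-/2$.

Moreover $\nabla w_\nu$, $\nabla\xi$, $\nabla\log J$ and $Y^\mu q$ are polynomials of weight at most $\nu+2$, $0$, $2$ and $4$ respectively.
\end{lemma}

\begin{proof}
First omit the factor $Y^\mu$. We start from the definition of $J$ and the Riccati equation $XU=-U^2-R(\cdot,\xi)\xi$. If $T$ is a tensor tangent to the horospheres and $V\perp\xi$ is parallel along the ray, then
\[
X\nabla_V^\perp T=\nabla_V^\perp XT-\nabla^\perp_{UV}T+\Pi R(\xi,V)T .
\]
The operator $\nabla^\perp$ raises weights by at most $2$, and by at most $1$ on weight $0$. Induction gives the equations. The map $A_\nu$ is the sum of the actions of $U$ on each index of $w_\nu$, and there are at least $(\nu+1)/3$ indices. The last assertion follows because $\nabla T$ is $\nabla^\perp T+\xi\otimes XT$ plus contractions of $\xi\otimes U\otimes T$.

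Hyperbolic horospheres have $w=0$, so the terms of degree zero in $Xw_\nu$, $\nabla w_\nu$ and $q$ vanish in the cusps. Restoring $Y^\mu$ therefore keeps all coefficients bounded. It subtracts $\mu X\log Y$ from $A_\nu$, whence $A_\nu\geq(\nu+1)k_-/6-\mu\geq2\mu(\nu+1)$.
\end{proof}

Solving $\dot w=F$ along geodesics defines a flow $\Phi_t$ on the bundle over $S\tM$ of all tensors $w$ tangent to $\xi^\perp$, with $w_0$ symmetric. It also defines a flow on each truncation $(w_\nu)_{\nu\leq N}$. We have $\dot w_0=-(1+U-\mu X\log Y)w_0+\OO(1)$, and $F_\nu$ is affine in $w_\nu$ for $\nu\geq1$. Together with Riccati comparison, this shows that
\[
\mathcal D=\{k_-/2\leq U\leq2k_+,\ |w_\nu|\leq C_\nu\text{ for all }\nu\}
\]
is forward invariant if the $C_\nu$ are chosen successively large. Its fibres are convex and contain $0$. Since $w_p=0$ on $H_p$, we can arrange that each truncation of $\mathcal D$ contains a uniform neighbourhood of the actual jets $w_p(x)$. In particular $|\nabla\log J_p|\leq B$.

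\begin{lemma}\label{contr}
Truncate at an order $N$. The constants below may depend on $N$, but $B$ does not.
\begin{enumerate}
\item Two solutions in $\mathcal D$ above the same geodesic are at distance $\OO(e^{-\mu t})$ at time $t$. The distance is $\OO(e^{-\mu rt})$ if their components of index $\leq r$ coincide.
\item Let $\tilde w^t(x,\xi)$ be the value at $(x,\xi)$ of the solution that vanished a time $t$ earlier. Then $|\nabla^k\tilde w^t|\leq C_ke^{Bkt}$ and $F(\tilde w^t)-X\tilde w^t=\OO(e^{-\mu t})$.
\item The spheres $\Sigma_n$ of centre $x$ and radius $n\geq1$ have uniformly bounded geometry. Let $\mathcal D_n$ be the part of $\mathcal D$ above their inward unit normals, and $\mathcal D_0$ the part above $S_x\tM$. Every derivative of positive order of $\Phi_m:\mathcal D_n\to\mathcal D_{n-m}$ is $\OO(e^{-\mu m})$, uniformly in $x$ and $n\geq m$.
\end{enumerate}
\end{lemma}

\begin{proof}
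The linearized system is triangular, with bounded coefficients and diagonal blocks $-A_\nu$. Induction on $\nu$ gives (1), and shows that the differential of $\Phi_t$ along the fibres is $\OO(e^{-\mu t})$. The vector $F(\tilde w^t)-X\tilde w^t=\partial_t\tilde w^t$ is the image of $F(0)$ under this differential, which gives the last claim of (2). The equations for $U$ and its derivatives also hold on spheres, which gives their bounded geometry.

Varying the geodesic adds a forcing term controlled by the Jacobi field and its derivative. This term is $\OO(e^{Bt/2})$ in general, and $\OO(e^{-k_-t})$ for geodesics converging to $x$. Thus $D\Phi_t=\OO(e^{Bt/2})$ in general, and $D\Phi_m=\OO(e^{-\mu m})$ in (3).

Now write $\Phi_m$ as a composition of time-one maps, which have bounded derivatives. For $k\geq2$, the chain rule expresses $D^k\Phi_m$ as a sum over $i<m$ of $D\Phi_{m-i-1}$ applied to products of at least two derivatives of $\Phi_i$, of total order $k$. By induction on $k$, it is $\OO(e^{Bkm/2})$ in general and $\OO(e^{-\mu m})$ in (3). The general bound also holds for the backward geodesic flow, and (2) follows by composition.
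\end{proof}

\subsection{Polynomial symbols}

Let $\lambda$ be large, $h=1/\lambda$, $\sigma_0=B+d$, and
\[
\Omega=\{d/2-\mu/5<\Re s<\sigma_0+1,\ |\Im s-\lambda|<1\}.
\]
Until the end of Section \ref{s4}, everything that depends on $s$ is holomorphic in $\Omega$ unless stated otherwise. Estimates are uniform in $s$, in $p$ and as $h\to0$.

Put $\rho=1/10$ and $\epsilon=\mu\rho/(8B)$. Let $S$ be the class of $\Gamma$-invariant functions $c$ on $S\tM$, with values in linear maps between tensor spaces, such that $|\nabla^kc|\leq C_kh^{-\rho k}$ for all $k$.

Take $\tilde w=\tilde w^t$ with $e^{Bt}=h^{-\rho/2}$, so that $e^{-\mu t}=h^{4\epsilon}$. By Lemma \ref{contr}, $\nabla^k\tilde w=\OO(h^{-\rho k/2})$. The function $F(\tilde w)-X\tilde w$ belongs to $S$ and is $\OO(h^{4\epsilon})$, so it belongs to $h^{2\epsilon}S$ by interpolation. Also $w_p(x)-\tilde w(x,\xi_p)=\OO(h^{4\epsilon})$. We set
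\[
v_\nu=h^{\epsilon(\nu-1)}(w_\nu-\tilde w_\nu),\qquad v^\m=v_{\nu_1}\otimes\dots\otimes v_{\nu_j},\qquad|\m|=\sum(\nu_i+1),
\]
allowing the empty monomial $1$. Note that $v=0$ on $H_p$.

Let $\A$ be the algebra of finite sums $\sum c_\m(x,\xi)v^\m$ with $c_\m\in S$. A polynomial of weight at most $\nu$ in $w$ lies in $h^{-\epsilon\nu}\A$. Hence
\begin{equation}\label{alg}
U\in\A,\qquad\nabla\A\subset h^{-\rho}\A,\qquad\nabla\log J\in h^{-\rho}\A,\qquad Y^\mu q\in h^{-\rho}\A .
\end{equation}

Finally, expand $F_\nu(w)$ around $\tilde w$. In the equation for $v_\nu$, the monomial $v_{\nu_1}\otimes\dots\otimes v_{\nu_j}$ with $j\geq1$ gets the factor $h^{\epsilon(\nu-\sum\nu_i+j-1)}$. This is at most $h^\epsilon$ unless the monomial is $v_\nu$. The term of degree zero lies in $h^{\epsilon(\nu+1)}S$. Therefore
\begin{equation}\label{damp}
Xv_\nu+A_\nu(x,\xi,\tilde w_0)v_\nu\in h^\epsilon\A .
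\end{equation}
We extend $A_\nu$ to non-tangential tensors by replacing $U$ with $U+\xi\otimes\xi$. This preserves its lower bound.

\section{Reduction to finitely many monomials}\label{s3}

Put $\Theta=10(\sigma_0+B+1)$, and fix an integer $r$ with $\mu r/2\geq\Theta+B+d+1$.

A \emph{test} of order $N$ at $z\in\tM$ is a $C^r$ function $a$ on the Euclidean space of all $(\xi,w_0,\dots,w_N)$ at $z$. We write
\[
\|a\|=\sup_{s\in\Omega}\|a\|_{C^r},\qquad a[p]=a(\xi_p(z),w_p(z))\,e_p(s,z).
\]
Only the values of $a$ at actual jets matter, so we use cut-offs freely. For instance, cut off to $|w-\tilde w|\leq h^{2\epsilon}$ and $1/2<|\xi|<2$. There $v_\nu=\OO(h^{\epsilon(\nu+1)})$ and each derivative costs at most $h^{-1}$. So for $c\in S$,
\begin{equation}\label{small}
\|cv^\m\|=\OO(h^{\epsilon|\m|-r}).
\end{equation}

A \emph{superposition} is an expression $\int a_\tau[p]\,d\tau$, where the $a_\tau$ are tests of bounded order at points $z_\tau$ and do not depend on $p$. Its \emph{mass} seen from $x$ is $\int e^{\Theta d(x,z_\tau)}\|a_\tau\|\,d\tau$. We write $\mathsf S(M_0)$ for a superposition of mass $\OO(M_0)$.

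\subsection{Quantization}

Extend $c\in S$ as $\chi_1(|\xi|)^2c(x,\xi/|\xi|)$, where $\chi_1\in C_c^\infty(1/2,2)$ is real and $\chi_1(1)=1$. Write $c(x,\xi)=\int\check c(x,k)e^{-i\langle k,\xi\rangle}dk$, so that $|\check c|\leq C_L(1+h^\rho|k|)^{-L}$ for all $L$. Let $\chi$ be a radial cut-off, supported in the unit ball and equal to $1$ near $0$. Using parallel transport for tensors, put
\[
\Op(c)f(x)=\int_{T_x\tM}\chi(hk)\check c(x,k)f(\exp_xhk)\,dk .
\]
The kernel of this operator is $\OO(h^{-d-1})$ and is supported within distance $1$ of the diagonal.

\begin{lemma}\label{quant}
Let $c\in S$, $b\in\A$ and $K>0$. There is $b'\in\A$ such that, at every point $x$,
\begin{equation}\label{q1}
cbe_p=\Op(c)(be_p)+h^{1/2}b'e_p+\mathsf S(h^K).
\end{equation}
Consequently, there are finitely many $c_\m\in S$ such that
\begin{equation}\label{q2}
be_p=\sum\Op(c_\m)(v^\m e_p)+\mathsf S(h^K).
\end{equation}
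At a given $x$, \eqref{q2} only uses the coefficients of $b$ above $x$ and their $\xi$-derivatives.
\end{lemma}

\begin{proof}
Transport $k$ along $x_\tau=\exp_x(\tau hk)$, and let
\[
f(\tau)=\big(e^{-i(1-\tau)\langle k,\xi_p\rangle}be_p\big)(x_\tau).
\]
Then $f^{(j)}$ has the same form, with $b$ replaced by $b_j$, where $b_0=b$ and
\[
b_{j+1}=\partial_\tau b_j+h\big(\nabla_k+(i\lambda-s)\langle k,\xi\rangle+\nabla_k\log J-i(1-\tau)U(k,k)\big)b_j .
\]
The first term lowers the degree in $\tau$. By \eqref{alg}, the second gains $h^{1-\rho}$, and raises the degrees in $\tau$ and $k$ by at most $1$ and $2$. So $b_j$ is a sum over $j/2\leq l\leq j$ of $h^{(1-\rho)l}$ times polynomials in $(\tau,k)$, of degree at most $2l$ in $k$, with coefficients in $\A$.

Expand $f(1)$ at $\tau=0$ by Taylor's formula with integral remainder, and integrate against $\chi(hk)\check c(x,k)$. The value $f(1)$ gives $\Op(c)(be_p)$. Up to $\mathsf S(h^\infty)$, the term $f(0)$ gives $cbe_p$. Powers of $k$ become $\xi$-derivatives of $c$, so the following terms lie in $h^{1-3\rho}\A e_p$.

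The remainder of order $j$ is a superposition of tests at the points $x_\tau$. By \eqref{small} and the bound on $\check c$, its mass is $\OO(h^{(1-3\rho)j/2-r-\rho(r+d+1)})$. Taking $j$ large gives \eqref{q1}.

For \eqref{q2}, apply \eqref{q1} to each term $c_\m v^\m$ of $b$, then to the terms of the resulting $b'$, and so on. After $2(K+r)$ rounds, what is left is $\mathsf S(h^K)$ by \eqref{small}.
\end{proof}

\subsection{Flowing back}

Let $z_{p,n}$ be the point of $\Sigma_n$ where the ray from $p$ to $x$ crosses it inwards. It is the only point of $\Sigma_n$ at which $\xi_p$ is the inward normal.

\begin{lemma}\label{back}
Let $a$ be a test at $x$, of any order $N$. There are smooth functions $f_n(z,w_0,\dots,w_r)$, $z\in\Sigma_n$, linear in $a$, such that
\[
a[p]=\sum_{n\geq1}e^{-sn}f_n\big(z_{p,n},w_p(z_{p,n})\big)e_p(z_{p,n}),\qquad\|f_n\|_{C^k}\leq C_{k,N}e^{-(\Theta+B+1)n}\|a\|
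\]
for all $k$.
\end{lemma}

\begin{proof}
We may assume $N\geq r$ and $\|a\|\leq1$. Mollify $a$ at scale $e^{-\mu n}$, with a kernel whose moments of orders $1$ to $r-1$ vanish. We obtain $a_n$ with $|a-a_n|\leq Ce^{-\mu rn}$ and $\|a_n\|_{C^k}\leq C_ke^{\mu kn}$. On $\mathcal D_n$, put
\[
g_n(z,w_0,\dots,w_r)=a_n\big(\Phi_n(z,w_0,\dots,w_r,0,\dots,0)\big),\qquad g_0=0 .
\]
By Lemma \ref{contr}(3), the $g_n$ are bounded in every $C^k$. By Lemma \ref{contr}(1), $g_n=a\circ\Phi_n+\OO(e^{-\mu rn})$, whatever the values in $\mathcal D$ of $w_{r+1},\dots,w_N$.

It follows that $g_n-g_{n-1}\circ\Phi_1=\OO(e^{-\mu rn})$. By interpolation, this difference is $\OO(e^{-\mu rn/2})$ in every $C^k$, on a uniform neighbourhood of the actual jets. Evaluated along the ray from $p$ to $x$, the differences sum to $a(\xi_p(x),w_p(x))$.

Finally, $e_p(x)/e_p(z_{p,n})=e^{-sn}\exp\frac12\int(d-\Tr U)$. The last factor is a function of $(z,w_0)$, and it is $\OO(e^{dn})$ in every $C^k$ by Lemma \ref{contr}(3). Let $f_n$ be the product of this factor, of $g_n-g_{n-1}\circ\Phi_1$, and of a cut-off. The choice of $r$ gives the bound.
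\end{proof}

\subsection{From rays to integrals}

The next lemma is a form of stationary phase in which the remainder is exactly a superposition of tests.

\begin{lemma}\label{stat}
Let $f(z,w_0,\dots,w_r)$ be bounded in every $C^k$, and supported above the middle half of a uniform chart of $\Sigma=\Sigma_n$. Write $z_p=z_{p,n}$. Then
\[
f(z_p,w_p(z_p))e_p(z_p)=m(s)\int_\Sigma b_z[p]\,dz+\mathsf S(h),
\]
where the mass is seen from the centre of the chart and $m(s)=\OO(h^{-d/2})$. The tests $b_z$ vanish outside the chart and satisfy $\|b_z\|_{C^k}\leq C_kh^{-\epsilon k}$ for all $k$. All terms are linear in $f$, and the orders of the tests depend only on $(M,g)$.
\end{lemma}

\begin{proof}
Work in the chart, take components of $w$ in a frame, and extend $f$ smoothly to all values of these components. For an integer $K$ to be chosen, let $T_zG$, $T_z\log J$ and $T_zw$ be the Taylor polynomials of degree $K$ at $z$ of the restrictions to $\Sigma$ of $G_p$, $\log J_p$ and $(w_\nu)_{\nu\leq r}$.

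By Lemma \ref{ode}, all their coefficients except $G_p(z)$ and $\log J_p(z)$ are smooth functions of $z$, $\xi$ and finitely many jets at $z$. We call such functions \emph{regular} when their derivatives are bounded. We only consider them where $\xi$ is close to the inward normal, and extend them by a fixed cut-off.

In that region the Hessian of $G_p|_\Sigma$ is uniformly positive, because the horospheres and $\Sigma$ are convex and face each other. So $T_zG$ has a unique critical point $\hat z$ near $z$. By Taylor's formula,
\[
G_p(z)-T_zG(\hat z)=|\zeta|^2/2,\qquad\zeta=H^{1/2}(z-\hat z),
\]
where $\hat z$ and the positive matrix $H$ are regular. Put
\[
\mathcal F(z)=f\big(\hat z,T_zw(\hat z)\big)\exp\big(-sT_zG(\hat z)+T_z\log J(\hat z)\big)=\tilde f\,e^{s|\zeta|^2/2}e_p(z),
\]
with $\tilde f$ regular. At $z=z_p$ we have $\hat z=z$ and $\zeta=0$, so $\mathcal F(z_p)$ is the left side of the lemma.

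Differentiating a Taylor polynomial with respect to its base point leaves only terms of degree exactly $K$. Hence $\partial_z\hat z$ is a combination of the $\zeta^\alpha$, $|\alpha|=K-1$, with regular coefficients. By the chain rule,
\begin{equation}\label{flat}
\partial_z\mathcal F=\sum_{|\alpha|=K-1}\zeta^\alpha(b_\alpha+sb'_\alpha)\,e^{s|\zeta|^2/2}e_p(z),
\end{equation}
with $b_\alpha$ and $b'_\alpha$ regular. Likewise $\partial_z\zeta$ is regular, and equals $H^{1/2}$ where $\zeta=0$.

Suppose that, for a given $p$, some $z$ has $|\zeta|\leq h^\epsilon$ and $\hat z$ in the support of $f$. Then $G_p|_\Sigma$ has a critical point within $\OO(h^\epsilon)$ of $z$, which must be $z_p$, and $\zeta$ is a coordinate system around it. For the other $p$, all the terms below vanish.

Let $\varrho(\zeta)=m(s)e^{-s|\zeta|^2/2}\chi(h^{-\epsilon}\zeta)$, normalized by $\int\varrho=1$. Then $m(s)^{-1}=(2\pi/s)^{d/2}+\OO(h^\infty)$, and
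\[
\mathcal F(z_p)=\int\varrho\,\mathcal F\,d\zeta-\int_0^1\!\!\int\tau^{-d-1}\varrho(\zeta/\tau)\,\zeta\cdot\partial_\zeta\mathcal F\,d\zeta\,d\tau .
\]
In the first integral the two Gaussians cancel. It is the main term of the lemma, with $b_z=\chi(h^{-\epsilon}\zeta)\tilde f\,|\det\partial_z\zeta|$.

Write the second integral in the variable $z$. By \eqref{flat}, its integrand is a test at $z$ supported in $|\zeta|\leq\tau h^\epsilon$, on which each derivative costs at most $C/(\tau h)$. Its norm is therefore at most
\[
C\tau^{-d-1}h^{-d/2-1}(\tau h^\epsilon)^K(\tau h)^{-r}.
\]
This is $\OO(h)$ once $\epsilon K\geq d+r+2$.
\end{proof}

\subsection{An exact representation}

\begin{proposition}\label{rep}
There are $n_0$ and $C_0$, depending only on $(M,g)$, with the following property for small $h$. For every test $a$ at $x$, of any order $N$, there are functions $k_\m(s,z)$, linear in $a$, such that for all $p$
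\[
a[p]=\sum_{|\m|\leq n_0}\int_{\tM}k_\m(s,z)\,(v^\m e_p)(z)\,dz,\qquad|k_\m(s,z)|\leq C_Nh^{-C_0}e^{-\Theta d(x,z)}\|a\| .
\]
\end{proposition}

\begin{proof}
Take $b_z$ as in Lemma \ref{stat}, and expand it in $w$ around $\tilde w(z,\xi)$ to order $K'$. On $|w-\tilde w|\leq h^{2\epsilon}$ the remainder is $\OO(h^{\epsilon K'})$, so it is a test of norm $\OO(h^{\epsilon K'-r})$. We fix $K'$ so that this is $\OO(h^{d/2+1})$.

Each $\xi$-derivative of the Taylor coefficients costs at most $h^{-\epsilon-\rho/2}$. So the polynomial part is, above $z$, a fixed power of $h^{-1}$ times an element of $\A$. We apply \eqref{q2} to it, precisely enough to leave $\mathsf S(h^{d/2+1})$. All the orders, degrees and exponents in this step depend only on $(M,g)$.

Now apply Lemma \ref{back}, split each $f_n$ over $\OO(e^{Bn})$ charts, and treat each piece by Lemma \ref{stat} and the step above. The sums over charts and over $n$ converge with the weight $e^{\Theta n}$. We get
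\[
a[p]=\sum_{|\m|\leq n_0}\int k^1_\m\,v^\m e_p\,dz+\mathsf S(C_Nh\|a\|),
\]
where the $k^1_\m$ satisfy the required bound. The tests in the last term have an order $N_1$ that does not depend on $N$.

Apply this identity to those tests, and iterate. By the triangle inequality for $d$, each round multiplies the mass seen from $x$ by $\OO(C_{N_1}h)$. It also contributes kernels bounded by $Ch^{-C_0}e^{-\Theta d(x,z)}$ times the previous mass. For small $h$ the series of kernels converges. The remainder tends to $0$ for each $p$, since $|e_p(z)|\leq e^{\Theta d(x,z)}|e_p(x)|$.
\end{proof}

When $x$ varies, we choose frames and charts measurably on a fundamental domain and transport them by $\Gamma$. The resulting kernels are $\Gamma$-invariant.

\section{Non-vanishing of the Dirichlet series}\label{s4}

We write $\sigma=\Re s$. Let $\chi_j$ be a cut-off supported in $Z_j$ and equal to $1$ for large $y$.

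\subsection{Summing over the parabolic points}

Put $u_j(s)=\sum_{p\in\Par_j}e_p(s)$ and $u_j^-=u_j-\chi_jy^s$.

\begin{lemma}\label{series}
For $\sigma\geq\sigma_0$, we have $\sum_{p:\,x\notin H_p}|e_p(s,x)|\leq C_\sigma Y(x)^{d-\sigma}$. As $y\to\infty$, the zeroth Fourier mode of $u_j^-$ in $Z_k$ is
\[
\big(I(s)\mathcal L_{jk}(s)+o(1)\big)y^{d-s},\qquad I(s)=\int_{\R^d}(1+|\theta|^2)^{-s}d\theta .
\]
\end{lemma}

\begin{proof}
Let $x$ lie above a compact part of $M$. The horoballs with $G_p(x)\leq T$ contain disjoint unit balls within distance $T+C$ of $x$, so there are $\OO(e^{BT})$ of them. Since $J_p\leq Ce^{dG_p/2}$ outside $H_p$, the sum is bounded there.

Now let $x=(y,\theta)$ lie in a horoball $H_{p'}$ above $Z_k$, and let $p\neq p'$. The ray from $p$ to $x$ enters $H_{p'}$ at bounded distance from one of the points $z_\ell=(a_k,\ell)$, $\ell\in\Lambda_k$. Afterwards $\Tr U_p-d$ decays exponentially, so $J_p$ changes by a bounded factor. Thus
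\begin{equation}\label{maj}
|e_p(x)|\leq C\sum_{\ell\in\Lambda_k}|e_p(z_\ell)|\Big(\frac y{y^2+|\theta-\ell|^2}\Big)^\sigma .
\end{equation}
Summing over $p$, then over $\ell$, gives the first claim.

By unfolding, $y^{s-d}$ times the zeroth mode is the sum of $\int_{\R^d}y^se_p(y,y\theta)\,d\theta$ over the $\Lambda_k$-orbits of points $p\in\Par_j\setminus\{p'\}$. These orbits correspond to the scattered geodesics $\gamma$ from $Z_j$ to $Z_k$. Fix $p$ and $\theta$, and let $y\to\infty$. The ray from $p$ to $(y,y\theta)$ converges to $\gamma$, so
\[
J_p(y,y\theta)\to a(\gamma),\qquad G_p(y,y\theta)-\log y\to\mathcal T(\gamma)+\log(1+|\theta|^2).
\]
The majorants given by \eqref{maj} converge in $L^1(d\theta)$ and are summable over the orbits. Dominated convergence ends the proof.
\end{proof}

This agrees with \cite{Bfree}, where $\mathcal L_{jk}$ arises from stationary phase at a fixed height $y$. Indeed, on $\gamma$ the $\theta$-Hessian of $G_p$ is $y^{-2}(1+U)$, and $J_p\det((1+U)/2)^{-1/2}=a(\gamma)$.

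\subsection{A closed system}

We call \emph{local} a $\Gamma$-invariant operator that is a finite sum of operators $\Op(c)$, $c\in S$, and of operators with kernel $\OO(e^{-\Theta d(x,z)})$.

Local operators are uniformly bounded on $Y^\alpha L^2(M)$ for $|\alpha|\leq\sigma_0+2$. For the kernels, this is Schur's test. For $\Op(c)$, the semiclassical calculus \cite[Chapter 4]{Zw} gives uniform $L^2$ bounds between balls of fixed radius in $\tM$. These descend to $M$, because for each fixed $R$
\[
\|f\|^2_{L^2(M)}\asymp\int_M\|f\|^2_{L^2(B(\tilde x,R))}\,dx .
\]
The errors in the calculus descend in the same way. Thus $Y^{-\alpha}\Op(c)Y^\alpha=\Op(c)+o(1)$. If $c$ is symmetric and uniformly positive, then quantizing its square root gives $\Op(c)=T^*T+o(1)$.

Fix $n\geq n_0$ with $\epsilon n\geq C_0+r+d+1$, and let $\bv=(v^\m)_{1\leq|\m|\leq n}$.

\begin{lemma}\label{closed}
For every $b\in\A$, there are local operators $\mathcal B_b$, $\mathcal C_b$ such that $be_p=\mathcal B_be_p+\mathcal C_b(\bv e_p)$ for all $p$.
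\end{lemma}

\begin{proof}
Use \eqref{q2} with $K=C_0$. By \eqref{small}, each term with $|\m|>n$ is itself $\mathsf S(h^{C_0})$. Proposition \ref{rep} turns $\mathsf S(h^{C_0})$ into kernels $\OO(e^{-\Theta d(x,z)})$ acting on $e_p$ and $\bv e_p$.
\end{proof}

By \eqref{damp} and the Leibniz rule, $X\bv+\mathbf A\bv\in h^\epsilon\A$, where $\mathbf A\in S$ is symmetric and $\mathbf A\geq2\mu$. By \eqref{wkb} and \eqref{alg}, it follows that
\[
P(s)(\bv e_p)\in2s\,\mathbf A\bv e_p+h^{\epsilon-1}\A e_p .
\]
We quantize $\mathbf A-\mu$ by \eqref{q1}. The other terms are handled by Lemma \ref{closed} and Proposition \ref{rep}. This gives local operators $\mathcal B$, $\mathcal C$, $\mathcal B_0$, $\mathcal C_0$ such that, for all $p$,
\begin{align}
\mathcal M(s)(\bv e_p)&=h^{\epsilon-1}\mathcal Be_p,\label{sys1}\\
P(s)e_p&=h^{-\rho}Y^{-\mu}\big(\mathcal B_0e_p+\mathcal C_0(\bv e_p)\big),\label{sys2}
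\end{align}
where
\[
\mathcal M(s)=P(s)-2s\big(\mu+\Op(\mathbf A-\mu)\big)-h^{\epsilon-1}\mathcal C .
\]

\begin{lemma}\label{inv}
Let $h$ be small. On $Y^\alpha L^2(M)$, the operator $\mathcal M(s)$ has an inverse of norm $\OO(h)$ if $|\alpha|\leq\sigma-d/2+\mu/2$. So does $P(s)$ if $|\alpha|\leq\sigma-d/2-\mu/20$.
\end{lemma}

\begin{proof}
Let $\mathcal M_\alpha=Y^{-\alpha}\mathcal MY^\alpha$, on the domain of $\Delta$. In $L^2$ operator norm,
\[
\mathcal M_\alpha=P(s)+2\alpha\nabla\log Y\cdot\nabla-2s(\mu+T^*T)+o(\lambda).
\]
Suppose $\|\mathcal M_\alpha f\|\leq\lambda\|f\|$. The real part of $\langle\mathcal M_\alpha f,f\rangle$ gives $\|\nabla f\|\leq(\lambda+C)\|f\|$. Since $\Im(s(d-s))=(d-2\sigma)\Im s$ and $|\nabla\log Y|\leq1$, the imaginary part gives
\[
-\Im\langle\mathcal M_\alpha f,f\rangle\geq2\lambda\big(\sigma-d/2+\mu-|\alpha|-o(1)\big)\|f\|^2 .
\]
So $\|f\|\leq Ch\|\mathcal M_\alpha f\|$ in all cases. The adjoint satisfies the same estimate, which proves invertibility. The proof for $P(s)$ is the same, without the damping term.
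\end{proof}

The spaces $Y^\alpha L^2$ are nested, so these inverses are compatible with one another. Define
\[
Q(s)=h^{-\rho}Y^{-\mu}\big(\mathcal B_0+h^{\epsilon-1}\mathcal C_0\mathcal M(s)^{-1}\mathcal B\big).
\]
For $|\alpha|\leq\sigma-d/2+\mu/2$, we have
\begin{equation}\label{Q}
\|Q(s)\|_{Y^\alpha L^2\to Y^{\alpha-\mu}L^2}=\OO(\lambda^{1/10}).
\end{equation}

The same formula defines $Q(s)(\chi_jy^s)\in Y^{\alpha-\mu}L^2$. To see this, we check that $\mathcal B(\chi_jy^s)$ and $\mathcal B_0(\chi_jy^s)$ are $\OO_h(Y^{-\Theta/2})$. Let $x\in H_p$ have large height $y$. If $p\in\Par_j$, then $\chi_jy^s-e_p$, $\bv e_p$ and $P(s)e_p$ all vanish within distance $\log y-C$ of $x$. By \eqref{sys1} and \eqref{sys2}, only the tails of the kernels contribute, and these are $\OO_h(y^{2\sigma+2B-\Theta})$. If $p\notin\Par_j$, then $\chi_jy^s$ itself vanishes on that ball, and the same bound holds.

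\subsection{Continuation across the axis}

We now fix a large $\lambda$. We cover $\Omega$ by two regions, each with its own weights:
\begin{itemize}
\item[(I)] $\sigma>d/2+\mu/10$, with $\mu/20\leq\alpha+\sigma-d/2\leq\mu/10$;
\item[(II)] $|\sigma-d/2|<\mu/5$, with $\alpha=3\mu/10$.
\end{itemize}
In both regions, \eqref{Q} applies and $\alpha-\mu<-|\sigma-d/2|$.

Take first $\sigma>\sigma_0$. By Lemma \ref{series}, $u_j^-$ and $\mathbf u_j=\sum_{p\in\Par_j}\bv_pe_p$ are $\OO(Y^{d-\sigma})$, as are their derivatives. Here we used that $\bv_p=0$ on $H_p$. So they lie in $Y^\alpha L^2$. Summing \eqref{sys1} over $p$ gives $\mathbf u_j=h^{\epsilon-1}\mathcal M^{-1}\mathcal Bu_j$. Summing \eqref{sys2} then gives $P(s)u_j=Q(s)u_j$, that is,
\begin{equation}\label{LS}
\big(1-P(s)^{-1}Q(s)\big)u_j^-=P(s)^{-1}\big(Q(s)-P(s)\big)(\chi_jy^s).
\end{equation}
In region (I), $P^{-1}Q$ has norm $\OO(\lambda^{-9/10})$ on $Y^\alpha L^2$. Hence \eqref{LS} continues $u_j^-$ holomorphically to that region.

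In a cusp, suppose that $P(s)f=g$ with $g\in Y^{\alpha-\mu}L^2$. The zeroth Fourier modes satisfy
\begin{equation}\label{zero}
f_0=\beta y^{d-s}+\beta'y^s+\frac1{2s-d}\int_y^\infty(y^{d-s}t^s-y^st^{d-s})g_0(t)\frac{dt}{t^{d+1}} .
\end{equation}
By the Cauchy--Schwarz inequality, the integral is $\OO(y^{d/2+\alpha-\mu})$.

In region (II), $P(s)^{-1}$ continues from $\sigma>d/2$ as a family of compact operators $Y^{\alpha-\mu}L^2\to Y^\alpha L^2$, meromorphic with poles of finite rank. The functions in its range have $\beta'=0$, and their non-zero Fourier modes lie in $L^2$. This is the usual continuation of the resolvent \cite{Mu83}. One first solves in each cusp with a Dirichlet condition, where the resolvent is compact on the non-zero modes and explicit on the zeroth. One then applies the continued resolvent of $M$ to the compactly supported error.

On the overlap of (I) and (II), $P^{-1}Q$ factors through $L^2$ and has norm $\OO(\lambda^{-9/10})$. By the meromorphic Fredholm theorem, \eqref{LS} continues $u_j^-$ meromorphically to (II). By uniqueness, the two continuations agree on the overlap.

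In both regions, \eqref{zero} shows that the zeroth mode of $u_j^-$ in $Z_k$ is
\begin{equation}\label{out}
\psi_{jk}(s)y^{d-s}+\OO(y^{d/2+\alpha-\mu}).
\end{equation}
Green's formula gives
\[
(d-2s)\psi_{jk}(s)=\int_M\chi_ky^s\,P(s)u_j^--u_j^-\,P(s)(\chi_ky^s),
\]
and the integral converges because $\alpha-\mu<d/2-\sigma$. So $\psi$ is meromorphic on $\Omega$. For $\sigma>\sigma_0$, the error in \eqref{out} is $o(y^{d-\sigma})$, and Lemma \ref{series} yields
\[
\psi(s)=I(s)\mathcal L(s).
\]

\subsection{The conclusion}

Suppose that $L_0\equiv0$. Then $\det\psi\equiv0$ on $\Omega$. Choose $s\in\Omega$ with $\sigma=d/2-\mu/10$, away from the poles, and a vector $c\neq0$ with $\sum_jc_j\psi_{jk}(s)=0$ for all $k$. Let
\[
u=\sum_jc_j\big(\chi_jy^s+u_j^-\big).
\]
By \eqref{out}, its zeroth mode in $Z_k$ is $c_ky^s+\OO(y^{d/2-7\mu/10})$. This mode is square integrable, and it is non-zero when $c_k\neq0$. The other modes lie in $L^2$. So $u$ is a non-zero element of $L^2(M)$.

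Moreover $P(s)u=Q(s)u$, which lies in $L^2$ by \eqref{Q} with $\alpha=0$. Since $\Delta$ is self-adjoint on its maximal domain,
\[
\frac\mu5(\lambda-1)\|u\|\leq|\Im(s(d-s))|\,\|u\|\leq\|P(s)u\|=\|Q(s)u\|\leq C\lambda^{1/10}\|u\| .
\]
This is false for large $\lambda$, and Theorem \ref{main} is proved.\qed

\section{Counting resonances}\label{s5}

The resonance-free region and \eqref{far} are proved in \cite[Lemma 3.2 and Theorem 3]{BWeyl} for negatively curved metrics with $L_0\not\equiv0$. By Theorem \ref{main}, they always hold. It remains to prove \eqref{RvM} and \eqref{Weyl}, for which we follow the method of Selberg, as does \cite{BWeyl}.

We count the zeros $z=d/2+\beta+i\gamma$ of $\varphi$ with $\beta>0$. Changing a large $\eta$ affects finitely many of them, so we may assume that none lies on $\Re s=\eta$. By monotonicity, we may also assume that none has ordinate $\lambda$.

By \eqref{param}, for $s=\eta+it$ and large $t$,
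\begin{equation}\label{logphi}
\log\varphi(s)=-\frac{\kappa d}2\log s+\log a_*-s\ell_*+D(s)+\OO(1/t).
\end{equation}
Here $D$ is an absolutely convergent Dirichlet series whose exponents have a positive lower bound. Both $D$ and its primitive along the line are bounded.

For $\Re s=d/2+x>d/2$, the Maass--Selberg bound \cite[Lemma A.1]{BWeyl} gives $|\varphi(s)|\leq e^{Cx}(1+2x/|\Im s|)^\kappa$. Also $|\varphi|=1$ on the axis. By the Phragm\'en--Lindel\"of principle, $\varphi$ becomes an inner function after multiplication by an exponential and by a finite Blaschke product that removes its poles. Since $\varphi$ is analytic across the axis, it is the product of an exponential $e^{-Ts}$, a rational function, and the Blaschke product of the factors
\[
b_z(s)=\frac{s-z}{s-d+\bar z}.
\]
Let $s_0=d/2+i\lambda$. We have $-\log|b_z(\eta+i\lambda)|\geq c\beta/(1+|z-s_0|^2)$ for some $c>0$, so \eqref{logphi} implies
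\begin{equation}\label{loc}
\sum_z\frac\beta{1+|z-s_0|^2}=\OO(\log\lambda).
\end{equation}

On the segment $s=s_0+x$, $0\leq x\leq\eta-d/2$, and with $\tau=\gamma-\lambda$,
\[
|\partial_x\arg b_z|=\frac{4\beta x|\tau|}{((x-\beta)^2+\tau^2)((x+\beta)^2+\tau^2)} .
\]
Its integral over the segment is at most $2\pi\min(1,\beta/|z-s_0|)$, and its integral against $x$ is at most $4\pi\beta$. Both are $\OO(\beta/|z-s_0|^2)$ when $|z-s_0|\geq2\eta$. Summing with \eqref{loc}, we obtain
\[
\int x\,|\partial_x\arg\varphi|\,dx=\OO(\log\lambda),\qquad\int|\partial_x\arg\varphi|\,dx=\OO\big(\log^2\lambda+n(\lambda)\big),
\]
where $n(\lambda)$ is the number of zeros with $|z-s_0|\leq1/\log\lambda$.

Each of these zeros contributes at least $1/2$ to the increase of $-\Psi$ between $\lambda-1/\log\lambda$ and $\lambda+1/\log\lambda$. The other zeros contribute positively, and $N_{pp}$ is non-decreasing. So \eqref{phase} gives $n(\lambda)=\OO(\lambda^d/\log\lambda)$.

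Apply the argument principle on the rectangle $[d/2,\eta]+i[0,\lambda]$. Zeros and poles on the real axis contribute $\OO(1)$. By \eqref{logphi}, the argument of $\varphi$ varies by $-\ell_*\lambda+\OO(1)$ along the right side. Therefore
\[
\#\mathcal R_\lambda=\widetilde N(\lambda)-\frac{\ell_*}{2\pi}\lambda+\OO\Big(\frac{\lambda^d}{\log\lambda}\Big),
\]
which is \eqref{Weyl}.

Finally, apply Green's formula on the same rectangle to $\log|\varphi|$ and $\Re s-d/2$. Both functions vanish on the left side, and the top side contributes $\OO(\log\lambda)$. Summing over the zeros in the rectangle, we get
\[
2\pi\sum\beta=-\Big(\eta-\frac d2\Big)\ell_*\lambda-\int_0^\lambda\log|\varphi(\eta+it)|\,dt+\OO(\log\lambda).
\]
Inserting \eqref{logphi} gives \eqref{RvM}, and completes the proof of Theorem \ref{count}.\qed

\begin{thebibliography}{99}
\bibitem{Bnote} Y. Bonthonneau, \emph{A note on the resonance counting function for surfaces with cusps}, J. Spectr. Theory 6 (2016), 137--144.
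\bibitem{Bfree} Y. Bonthonneau, \emph{Resonance-free regions for negatively curved manifolds with cusps}, Amer. J. Math. 140 (2018); arXiv:1505.02600.
\bibitem{BWeyl} Y. Bonthonneau, \emph{Weyl laws for manifolds with hyperbolic cusps}, arXiv:1512.05794.
\bibitem{DR} N. V. Dang and G. Rivi\`ere, \emph{Poincar\'e series and linking of Legendrian knots}, arXiv:2005.13235.
\bibitem{FT} F. Faure and M. Tsujii, \emph{The semiclassical zeta function for geodesic flows on negatively curved manifolds}, Invent. Math. 208 (2017); arXiv:1311.4932.
\bibitem{GL} S. Gou\"ezel and C. Liverani, \emph{Banach spaces adapted to Anosov systems}, Ergodic Theory Dynam. Systems 26 (2006), 189--217.
\bibitem{BW} Y. Guedes Bonthonneau and T. Weich, \emph{Ruelle--Pollicott resonances for manifolds with hyperbolic cusps}, J. Eur. Math. Soc. 24 (2022), 851--923.
\bibitem{Mu83} W. M\"uller, \emph{Spectral theory for Riemannian manifolds with cusps and a related trace formula}, Math. Nachr. 111 (1983), 197--288.
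\bibitem{Mu92} W. M\"uller, \emph{Spectral geometry and scattering theory for certain complete surfaces of finite volume}, Invent. Math. 109 (1992), 265--305.
\bibitem{Par} L. B. Parnovski, \emph{Spectral asymptotics of Laplace operators on surfaces with cusps}, Math. Ann. 303 (1995), 281--296.
\bibitem{Sel} A. Selberg, \emph{Remarks on the distribution of poles of Eisenstein series}, in Collected Papers, vol. II, Springer, 1991.
\bibitem{Zw} M. Zworski, \emph{Semiclassical Analysis}, Graduate Studies in Mathematics 138, Amer. Math. Soc., 2012.
\end{thebibliography}

\end{document}
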